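\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Och}{\Omega^{ch}}

\begin{document}

\title[The Eta Function and Simple Vertex Algebras]{The Eta Function and the Simplicity of Vertex Algebras Attached to Congruence Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai and Song proved that, for a congruence subgroup $\Gamma$, the $\Gamma$-invariant sections of the chiral de Rham complex on the upper half plane with at most poles at the cusps form a simple topological vertex algebra. We give a short proof, valid for every subgroup of finite index in $SL(2,\ZZ)$. It uses the local coordinate $\int\eta^4\,d\tau$, in which the modular group acts on the free fields by scalars.
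\end{abstract}

\maketitle

\section{Introduction}

Malikov, Schechtman and Vaintrob \cite{MSV} attached to every complex manifold a sheaf of vertex algebras $\Och$, the chiral de Rham complex. Its global sections have been studied on projective spaces \cite{MS} and on compact Ricci-flat K\"ahler manifolds \cite{S}. On the upper half plane $\HH$ they carry an action of $SL(2,\mathbb R)$, and Dai \cite{D1,D2} related the invariants of a congruence subgroup $\Gamma$ to modular forms. Dai and Song \cite{DS} then introduced the vertex algebra $\M(\HH,\Gamma)$ of invariant sections that are allowed poles at the cusps. For congruence subgroups, the following is their main theorem \cite[Theorem 1.1]{DS}.

\begin{theorem}\label{main}
Let $\Gamma$ be a subgroup of finite index in $SL(2,\ZZ)$. Then $\M(\HH,\Gamma)$ is a topological vertex algebra, and it is simple.
\end{theorem}

The proof in \cite{DS} is the only earlier one known to us. It has three main ingredients. The first is a formula that lifts modular forms to invariant sections. The second is an irreducibility theorem for the graded pieces of a free field algebra, proved by unitarity and a case analysis of singular vectors. The third is an algorithm that turns a modular form into a constant by means of the Serre derivative, $E_4$, $E_6$ and $\Delta^{-1}$, together with its realization by vertex operators.

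We replace all three by a change of coordinate and an average. Let $\eta$ be the Dedekind eta function and let $x$ be a primitive of $\eta^4$. Since $\eta$ has no zeros, $x$ is a local coordinate at every point of $\HH$. It is classical that $SL(2,\ZZ)$ acts on $x$ by affine maps whose linear parts are sixth roots of unity. The free fields of the coordinate $x$ are therefore fixed by a normal subgroup $\Gamma'\subset\Gamma$ of finite index. Their modes include all the partial derivatives on the Fock space, so a nonzero ideal of $\M(\HH,\Gamma')$ contains a nonzero function. The functions in the ideal are closed under $d/dx$, so they have no common zero, and the ideal contains $1$. Averaging over $\Gamma/\Gamma'$ gives the result for $\Gamma$. The same free fields also give the topological structure.

Several of these steps have antecedents. Dai and Song also lower a vector to a function, using lifted generators, and they also take a norm down to $SL(2,\ZZ)$. That a volume form yields a topological structure goes back to \cite[\S4]{MSV}, and the structure we obtain is the one found in \cite{D2}. The averaging argument is due to Dong and Mason \cite[\S4]{DM}. We include it in full because they assume finite-dimensional weight spaces, which $\M(\HH,\Gamma)$ does not have. Related simplicity theorems are known for chiral differential operators on smooth affine varieties \cite{AM} and for certain BRST reductions \cite{ADS}, but we do not use them. Beyond the construction of $\Och$ with its group action, we quote only the Borcherds identity and textbook properties of $\Delta$ and $j$.

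Section \ref{section2} fixes the definitions. Section \ref{section3} constructs the invariant free fields and the topological structure. Section \ref{section4} proves simplicity.

\section{Chiral De Rham Complex}\label{section2}

This section recalls the chiral de Rham complex in dimension one and the definition of $\M(\HH,\Gamma)$. Vertex algebras are $\ZZ/2$-graded, with fields $Y(u,z)=\sum_n u_{(n)}z^{-n-1}$ and translation operator $\partial$. By an \emph{ideal} we mean any subspace stable under all the operators $u_{(n)}$; it need not be graded. An ideal containing the vacuum $1$ is the whole algebra, since $u=u_{(-1)}1$.

\subsection{Local sections and change of coordinate}

Let $U\subset\CC$ be a connected open set with coordinate $\tau$, and let $\OO(U)$ be its ring of holomorphic functions. The sections over $U$ are polynomials with coefficients in $\OO(U)$:
\begin{equation}\label{fock}
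\Och(U)=\CC[a_{-n},b_{-n}]_{n\geq1}\otimes{\textstyle\bigwedge}[\phi_{1-n},\psi_{-n}]_{n\geq 1}\otimes\OO(U).
\end{equation}
The variables in (\ref{fock}) act on this space by multiplication. The remaining modes are $b_0=\tau$, $a_0=d/d\tau$ and
\begin{equation}\label{ann}
a_n=\frac{\partial}{\partial b_{-n}},\quad
b_n=-\frac{\partial}{\partial a_{-n}},\quad
\phi_n=\frac{\partial}{\partial \psi_{-n}},\quad
\psi_{n-1}=\frac{\partial}{\partial \phi_{1-n}}\qquad(n\geq1).
\end{equation}
As a vertex algebra, $\Och(U)$ is generated by $a=a_{-1}1$, $\phi=\phi_01$, $\psi=\psi_{-1}1$ and the functions $f\in\OO(U)$, among them $b=\tau$. Their fields are
\begin{gather}
Y(a,z)=\sum_n a_nz^{-n-1},\qquad Y(\phi,z)=\sum_n\phi_nz^{-n},\qquad Y(\psi,z)=\sum_n\psi_nz^{-n-1},\nonumber\\
Y(f,z)=\sum_{i\geq0}\frac{f^{(i)}(\tau)}{i!}\Big(\sum_{n\neq0}b_nz^{-n}\Big)^i.\label{taylor}
\end{gather}
The functions, together with either one of $\phi$ and $\psi$, generate a commutative vertex subalgebra. In each of these two subalgebras, $u_{(-1)}v$ is the ordinary product of polynomials in (\ref{fock}).

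The elements
\begin{equation}\label{top}
\omega=b_{-1}a+\phi_{-1}\psi,\qquad J=\phi_0\psi,\qquad Q=a_{-1}\phi,\qquad G=b_{-1}\psi
\end{equation}
satisfy the operator product expansions \cite[(2.1)]{MSV} that define a topological vertex algebra of rank one, with Virasoro element $\omega$. The operator $Q_{(0)}=\sum_n a_n\phi_{-n}$ is an odd derivation of square zero, and for $f\in\OO(U)$ we have
\begin{equation}\label{Q}
Q_{(0)}f=\phi_0f',\qquad Q_{(0)}(\psi_{-1}f)=a_{-1}f+\phi_0\psi_{-1}f'.
\end{equation}

The sheaf $\Och$ is glued from these algebras by the following rule \cite[\S3]{MSV}. If $x$ is an injective holomorphic function on $U$, there is an isomorphism of vertex algebras
\begin{equation}\label{change}
\Och(x(U))\xrightarrow{\ \sim\ }\Och(U)
\end{equation}
given on generators by
\[
f\mapsto f\circ x,\qquad \phi\mapsto\phi_0\,x',\qquad \psi\mapsto\psi_{-1}\frac1{x'},\qquad
a\mapsto a_{-1}\frac1{x'}+\phi_0\psi_{-1}\Big(\frac1{x'}\Big)'.
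\]

\subsection{Invariant sections and cuspidal conditions}

For $g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in SL(2,\mathbb R)$, let $\pi(g)$ be the automorphism (\ref{change}) of $\Och(\HH)$ attached to $\tau\mapsto g\tau$. Thus
\begin{equation}\label{action}
\begin{aligned}
\pi(g)f&=f\circ g,&\qquad \pi(g)\phi&=\phi_0(\gamma\tau+\delta)^{-2},\\
\pi(g)\psi&=\psi_{-1}(\gamma\tau+\delta)^2,& \pi(g)a&=a_{-1}(\gamma\tau+\delta)^2+2\gamma\,\phi_0\psi_{-1}(\gamma\tau+\delta).
\end{aligned}
\end{equation}
This is the right action used in \cite{D2,DS}.

Let $\mathcal K\subset\OO(\HH)$ be the ring of functions having an expansion $\sum_{m\geq m_0}c_me^{2\pi im\tau/N}$ for some integers $m_0$ and $N\geq1$. It is closed under differentiation. Hence, by (\ref{taylor}), the sections whose coefficients in (\ref{fock}) lie in $\mathcal K$ form a vertex subalgebra $\Omega_{\mathcal K}$, generated by $a,\partial b,\phi,\psi$ and $\mathcal K$. For a subgroup $\Gamma$ of finite index in $\Gamma(1)=SL(2,\ZZ)$, the vertex algebra of invariant sections meromorphic at the cusps is
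\[
\M(\HH,\Gamma)=\{v\in\Och(\HH)^\Gamma\mid \pi(\rho)v\in\Omega_{\mathcal K}\text{ for all }\rho\in\Gamma(1)\}.
\]
The functions in it form the ring $\M_0(\Gamma)$ of modular functions for $\Gamma$ that are holomorphic on $\HH$. If $\Gamma'$ is normal of finite index in $\Gamma$, the definition shows that $\Gamma/\Gamma'$ acts on $\M(\HH,\Gamma')$ and that
\begin{equation}\label{fixed}
\M(\HH,\Gamma)=\M(\HH,\Gamma')^{\Gamma/\Gamma'}.
\end{equation}

\section{Invariant Free Fields}\label{section3}

In this section we construct free fields on which $\Gamma(1)$ acts by scalars, and we deduce the first assertion of Theorem \ref{main}.

The function
\[
\eta^4(\tau)=e^{\pi i\tau/3}\prod_{n\geq1}(1-e^{2\pi in\tau})^4
\]
has no zero on $\HH$, and $\eta^{\pm4}\in\mathcal K$. Its sixth power is the modular form $\Delta$ of weight $12$ \cite[Ch.~VII]{Se}. Hence
\begin{equation}\label{eta}
\eta^4(g\tau)=\chi(g)(\gamma\tau+\delta)^2\eta^4(\tau),\qquad g\in\Gamma(1),
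\end{equation}
for a character $\chi$ of $\Gamma(1)$ with $\chi^6=1$. Fix $x\in\OO(\HH)$ with $x'=\eta^4$, and define global sections
\[
\tilde b=x,\qquad \tilde\phi=\phi_0\eta^4,\qquad\tilde\psi=\psi_{-1}\eta^{-4},\qquad
\tilde a=a_{-1}\eta^{-4}+\phi_0\psi_{-1}(\eta^{-4})'.
\]
We index their modes like those of $b,\phi,\psi,a$. In particular
\begin{equation}\label{bn}
\tilde b_n=-\tfrac1n(\partial\tilde b)_{(n)}\quad\text{for }n\neq0,\qquad\text{where }\partial\tilde b=b_{-1}\eta^4.
\end{equation}
By (\ref{Q}) we have $\tilde\phi=Q_{(0)}\tilde b$ and $\tilde a=Q_{(0)}\tilde\psi$.

From now on $U\subset\HH$ is a fixed disc on which $x$ is injective. The restriction homomorphism $\Och(\HH)\to\Och(U)$ is injective by the identity theorem. It sends $\tilde a,\tilde b,\tilde\phi,\tilde\psi$ to the images of $a,b,\phi,\psi$ under (\ref{change}).

\begin{prop}\label{free}
For $g\in\Gamma(1)$, the automorphism $\pi(g)$ multiplies $\partial\tilde b$ and $\tilde\phi$ by $\chi(g)$, and multiplies $\tilde a$ and $\tilde\psi$ by $\chi(g)^{-1}$. These four sections belong to $\M(\HH,\ker\chi)$.
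\end{prop}

\noindent{\it Proof:}
We first check that $\pi(g)$ commutes with $Q_{(0)}$. By (\ref{Q}) and (\ref{action}), the odd derivations $Q_{(0)}$ and $\pi(g)^{-1}Q_{(0)}\pi(g)$ agree on functions and on $\psi$. Both have square zero, so both kill $\phi=Q_{(0)}b$ and $a=Q_{(0)}\psi$. They agree on generators and are therefore equal.

By (\ref{action}) and (\ref{eta}), we have $\pi(g)\tilde b=\chi(g)\tilde b+c$ for a constant $c$, and
\[
\pi(g)\tilde\psi=\psi_{-1}(\gamma\tau+\delta)^2\eta^{-4}(g\tau)=\chi(g)^{-1}\tilde\psi.
\]
Applying $\partial$ and $Q_{(0)}$ to the first equality gives the formulas for $\partial\tilde b$ and $\tilde\phi$. Applying $Q_{(0)}$ to the second gives the formula for $\tilde a$. Finally, the four sections lie in $\Omega_{\mathcal K}$ and each $\pi(\rho)$, $\rho\in\Gamma(1)$, only rescales them, so they are meromorphic at the cusps. \qed

\begin{cor}\label{topological}
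For every $\Gamma$ of finite index in $\Gamma(1)$, the algebra $\M(\HH,\Gamma)$ is a topological vertex algebra with Virasoro element $\omega$.
\end{cor}

\noindent{\it Proof:}
Put
\[
\tilde\omega=\tilde b_{-1}\tilde a+\tilde\phi_{-1}\tilde\psi,\qquad
\tilde J=\tilde\phi_0\tilde\psi,\qquad
\tilde Q=\tilde a_{-1}\tilde\phi,\qquad
\tilde G=\tilde b_{-1}\tilde\psi.
\]
Each term is a product of two sections from Proposition \ref{free}, one of character $\chi$ and one of character $\chi^{-1}$. So these elements lie in $\M(\HH,\Gamma(1))\subset\M(\HH,\Gamma)$. Their restrictions to $U$ are the images of (\ref{top}) under (\ref{change}), so they satisfy the required operator product expansions. Moreover $\tilde G=(b_{-1}\eta^4)_{(-1)}(\psi_{-1}\eta^{-4})=G$, and hence $\tilde\omega=Q_{(0)}\tilde G=Q_{(0)}G=\omega$. \qed

\medskip
\noindent{\it Remark.}
Expanding $\tilde\phi_0\tilde\psi$ gives $\tilde J=J+b_{-1}(\eta^4)'/\eta^4=J+\frac{\pi i}{3}b_{-1}E_2$, where $E_2$ is the Eisenstein series of weight $2$. Then $\tilde Q=-Q_{(0)}\tilde J=Q-\frac{\pi i}{3}\partial(\phi_0E_2)$. These are the elements in \cite[(1.5), (1.6)]{D2}.

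\section{Simplicity of $\M(\HH,\Gamma)$}\label{section4}

In this section $\Gamma$ is a subgroup of finite index in $\Gamma(1)$, and $\Gamma'$ is the intersection of the conjugates of $\Gamma\cap\ker\chi$ in $\Gamma(1)$. Thus $\Gamma'$ is normal of finite index in $\Gamma(1)$. After a lemma on modular functions, we prove simplicity for $\Gamma'$ and then descend to $\Gamma$.

\subsection{Ideals of modular functions}

We use the standard facts that $\M_0(\Gamma(1))=\CC[j]$ and that $j:\HH\to\CC$ is surjective \cite[Ch.~VII]{Se}.

\begin{lemma}\label{functions}
A nonzero ideal $\mathfrak a$ of the ring $\M_0(\Gamma')$ that is stable under $\eta^{-4}\frac{d}{d\tau}$ contains $1$.
\end{lemma}

\noindent{\it Proof:}
The operator $\eta^{-4}\frac d{d\tau}$ lowers the order of any zero by exactly one. Hence the elements of $\mathfrak a$ have no common zero in $\HH$.

Let $g_1=1,g_2,\dots,g_r$ represent the cosets of $\Gamma'$ in $\Gamma(1)$. For $f\in\mathfrak a$, each $f\circ g_i$ lies in $\M_0(\Gamma')$, so the norm $N(f)=\prod_i f\circ g_i$ lies in $\mathfrak a\cap\CC[j]$. Given $\tau\in\HH$, the conditions $f(g_i\tau)=0$ define $r$ proper subspaces of $\mathfrak a$. Choosing $f$ outside their union gives $N(f)(\tau)\neq0$. As $j$ is surjective, the ideal $\mathfrak a\cap\CC[j]$ of $\CC[j]$ is generated by a polynomial without roots, that is, by a nonzero constant. \qed

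\subsection{Ideals of the vertex algebra}

\begin{theorem}\label{small}
The vertex algebra $\M(\HH,\Gamma')$ is simple.
\end{theorem}

\noindent{\it Proof:}
Let $I$ be an ideal and $0\neq v\in I$. By Proposition \ref{free} and (\ref{bn}), $I$ is stable under all $\tilde a_n,\tilde\phi_n,\tilde\psi_n$, and under $\tilde b_n$ for $n\neq0$.

By (\ref{change}), we can write $v|_U$ uniquely as a polynomial in $\tilde a_{-n},\tilde b_{-n},\tilde\phi_{1-n},\tilde\psi_{-n}$ $(n\geq1)$ with coefficients in $\OO(U)$. Choose a monomial of highest total degree occurring in it, and let $P$ be the corresponding product of partial derivatives. Then $P$ kills all the other monomials that occur, so $P(v|_U)$ is a nonzero element of $\OO(U)$.

By (\ref{ann}), $P$ is up to sign a product of modes $\tilde a_n,\tilde b_n,\tilde\phi_n,\tilde\psi_{n-1}$ with $n\geq1$. Applying the same product to $v$ gives an element of $I$ whose restriction to $U$ is a nonzero function. By the identity theorem, applied to its coefficients in (\ref{fock}), this element is itself a function.

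Thus $\mathfrak a=I\cap\M_0(\Gamma')$ is nonzero. It is an ideal of $\M_0(\Gamma')$, because $f_{(-1)}h=fh$ for functions $f,h$. It is stable under $\tilde a_0$, which acts on functions as $\frac d{dx}=\eta^{-4}\frac d{d\tau}$. Lemma \ref{functions} now gives $1\in I$. \qed

\medskip
To descend to $\Gamma$ we need an observation of Dong and Mason \cite[Proposition 4.1]{DM}, made independently by Li. The proof below is the usual one by associativity; compare \cite[\S4.5]{LL}.

\begin{lemma}\label{span}
Let $V$ be a vertex algebra and $v\in V$. Then $S=\operatorname{Span}\{u_{(n)}v\mid u\in V,\ n\in\ZZ\}$ is an ideal containing $v$.
\end{lemma}

\noindent{\it Proof:}
We have $v=1_{(-1)}v\in S$. Given $u,w\in V$, choose $m\geq0$ such that $u_{(i)}v=0$ for all $i\geq m$. For $p,k\in\ZZ$, the Borcherds identity then reads
\[
\sum_{i\geq0}(-1)^i\binom{p-m}{i}u_{(p-i)}w_{(k+i)}v=\sum_{i=0}^m\binom mi(u_{(p-m+i)}w)_{(m+k-i)}v.
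\]
The right side lies in $S$, and the term $i=0$ on the left is $u_{(p)}w_{(k)}v$. Since $w_{(k)}v=0$ for large $k$, descending induction on $k$ gives $u_{(p)}w_{(k)}v\in S$ for all $p$ and $k$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{main}:}
By Corollary \ref{topological}, only simplicity remains. Let $0\neq v\in\M(\HH,\Gamma)$. Theorem \ref{small} and Lemma \ref{span} give a finite sum
\[
1=\sum_i u^i_{(n_i)}v,\qquad u^i\in\M(\HH,\Gamma'),\quad n_i\in\ZZ.
\]
Apply $\pi(g)$ and average over $g\in\Gamma/\Gamma'$. Since $1$ and $v$ are fixed, we obtain
\[
1=\sum_i \bar u^i_{(n_i)}v,\qquad\text{where}\quad \bar u^i=\frac1{[\Gamma:\Gamma']}\sum_{g\in\Gamma/\Gamma'}\pi(g)u^i.
\]
By (\ref{fixed}), each $\bar u^i$ lies in $\M(\HH,\Gamma)$. So every ideal of $\M(\HH,\Gamma)$ that contains $v$ also contains $1$. \qed

\end{document}
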